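\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\def\eqdefa{\buildrel\hbox{\footnotesize def}\over =}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\e}{\varepsilon}
\newcommand{\pt}{\partial_t}
\DeclareMathOperator{\dive}{div}
\newtheorem{defi}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\begin{document}
\title[Regularity criteria to 3-D MHD system by the magnetic field alone]
{On regularity criteria to 3-D incompressible MHD system in terms of the magnetic field alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the magnetic field alone controls the regularity of a strong solution $(u,b)$ of the 3-D incompressible MHD system wherever it does not vanish. If $b$ stays away from zero near a point and is H\"older continuous there, with exponent greater than $1/2$ in space or greater than $1/3$ for the parabolic distance, then no singularity forms at this point. Nothing is assumed on the velocity. If $b$ remains smooth up to the blow-up time, then $b=0$ and $\det\nabla b=0$ at every singular point.
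\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with the singularities of the 3-D incompressible magnetohydrodynamics (MHD) system
\begin{equation}\label{MHD}
\left\{
\begin{array}{l}
\pt u+u\cdot\nabla u-b\cdot\nabla b+\nabla p=\Delta u,\qquad (t,x)\in\R^+\times\R^3,\\
\pt b+u\cdot\nabla b-b\cdot\nabla u=\Delta b,\\
\dive u=\dive b=0,\\
(u,b)|_{t=0}=(u_0,b_0).
\end{array}
\right.
\end{equation}
Here $u$ is the velocity, $b$ the magnetic field and $p$ the total pressure. We allow a constant background field $\bar b\in\R^3$, which may be zero. Divergence free data with $(u_0,b_0-\bar b)\in H^1(\R^3)$ generate a unique maximal strong solution on an interval $[0,T^*[$, see \cite{ST}. The pair $(u,b-\bar b)$ is smooth on $]0,T^*[$ with values in every $H^k$, and it is unbounded near $T^*$ if $T^*<\infty$.

\smallbreak
The solution obeys the energy law
\begin{equation}\label{energy}
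\|u(t)\|_{L^2}^2+\|b(t)-\bar b\|_{L^2}^2+2\int_0^t\bigl(\|\nabla u\|_{L^2}^2+\|\nabla b\|_{L^2}^2\bigr)dt'=E_0,
\end{equation}
and the system is invariant under the scaling
\begin{equation}\label{scaling}
(u,b,p)(t,x)\longmapsto(\lambda u,\lambda b,\lambda^2p)(\lambda^2t,\lambda x).
\end{equation}

He and Xin \cite{HX1} and Zhou \cite{Zhou} proved that a Serrin condition on $u$ alone prevents blow-up. Much work has since gone into reducing what is required of the velocity. Following the one-component criteria of \cite{CZ,CZZ} for the Navier--Stokes equations, and improving on Yamazaki \cite{Yam}, Liu obtained the following result.

\begin{thm}[\cite{Liu}]\label{thmLiu}
Let $\bar b=0$, and let $\nabla\times u_0$ and $\nabla\times b_0$ belong to $L^{\frac32}\cap L^2$. If $T^*<\infty$, then for every $q\in]4,\infty[$,
$$\int_0^{T^*}\bigl(\|u^3\|^q_{\dot H^{\frac12+\frac2q}}+\|b\|^q_{\dot H^{\frac12+\frac2q}}\bigr)dt=\infty.$$
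\end{thm}

The range of $q$ was enlarged by Han and Zhao \cite{HZ}. Chen, Qian and Zhang \cite{CQZ}, building on \cite{ChW,WWZ}, found a local criterion involving only $u^3$ and $b^3$. Guo \cite{Guo} recently treated one moving component of $u$, $b$ and $\nabla\times b$. All these criteria keep a hypothesis on the velocity. The reason is that for $b=0$ the system \eqref{MHD} is the Navier--Stokes system, about which $b$ says nothing.

\smallbreak
Our purpose is to show that this obstruction is confined to the zeros of $b$. Away from them, the last component of the velocity can be removed as well, provided that $b$ is H\"older continuous. To our knowledge, this is the first regularity criterion for \eqref{MHD} which involves only the magnetic field.

Let $T^*<\infty$ and $\cQ_\delta(x_0)\eqdefa[T^*-\delta^2,T^*[\times B(x_0,\delta)$. We call $x_0$ \emph{regular} if $(u,b)$ is bounded on $\cQ_\delta(x_0)$ for some $\delta>0$, and \emph{singular} otherwise. For $\alpha\in]0,1]$, we consider the two conditions
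\begin{align}
|b(t,x)-b(t,y)|&\leq\Lambda|x-y|^\alpha,\label{Hs}\\
|b(t,x)-b(s,y)|&\leq\Lambda\bigl(|x-y|^\alpha+|t-s|^{\frac\alpha2}\bigr).\label{Hp}
\end{align}
Here is the main result.

\begin{thm}\label{thm1}
Let $T^*<\infty$. Assume that on some cylinder $\cQ_\delta(x_0)$ and for some $\Lambda\geq1$, the magnetic field satisfies $\Lambda^{-1}\leq|b|\leq\Lambda$, and either \eqref{Hs} with $\alpha>\frac12$ or \eqref{Hp} with $\alpha>\frac13$. Then $x_0$ is regular.

Consequently, whenever $T^*<\infty$, there is a point $x_0$ such that for all $\delta>0$ and $\alpha\in]\frac12,1[$,
\begin{equation}\label{blowup}
\limsup_{t\to T^*}\Bigl(\|b(t)\|_{C^\alpha(B(x_0,\delta))}+\bigl\||b(t)|^{-1}\bigr\|_{L^\infty(B(x_0,\delta))}\Bigr)=\infty.
\end{equation}
\end{thm}

No smallness is required, and the field need not be strong. When $b$ is smoother, its non-degenerate zeros are regular too.

\begin{thm}\label{thm2}
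Let $T^*<\infty$, and assume that $b$, $\nabla b$, $\nabla^2b$ and $\pt b$ are bounded on $\cQ_\delta(x_0)$. If $x_0$ is singular, then
$$b(T^*,x_0)=0\quad\hbox{and}\quad\det\nabla b(T^*,x_0)=0.$$
\end{thm}

These are four equations for a point of $\R^3$, so a generic smooth field has no such point. Degenerate zeros are a real obstacle even when $b\not\equiv0$. Indeed, if $(u,\pi)$ is any axisymmetric solution of the Navier--Stokes equations, then $u$, $b=(-x_2,x_1,0)$ and $p=\pi-\frac12(x_1^2+x_2^2)$ solve the equations in \eqref{MHD}. A local argument covering the zeros of this field would therefore settle the axisymmetric regularity problem.

\smallbreak
Theorem \ref{thm1} asks more of $b$ than Theorem \ref{thmLiu} does, so neither contains the other. The scaling adapted to a non-vanishing field is $(u,b)\mapsto(\lambda u,b)(\lambda^2t,\lambda x)$, which preserves the induction equation. For this scaling the critical hypothesis is continuity of $b$. We prove that continuity suffices only under a Type I bound on the velocity (see Theorem \ref{thm3}), and we do not know whether the exponents $\frac12$ and $\frac13$ are optimal.

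\smallbreak
We end the introduction with some notations. We write $B_r\eqdefa B(0,r)$, $Q_r\eqdefa]-r^2,0[\times B_r$ and $x=(x_{\rm h},x_3)$. We fix a nonnegative $\varphi\in C_c^\infty(B_1)$ of integral one and set $\varphi_\rho\eqdefa\rho^{-3}\varphi(\cdot/\rho)$. For $f=u,b,p$ and their products, $f_\rho\eqdefa\varphi_\rho*f$ is the mollification in space. The notation $X\lesssim Y$ means $X\leq CY$.

\section{Scheme of the proof and the organization of the paper}

Theorem \ref{thm1} is the case $\gamma=0$ of the next statement, since \eqref{Mg} then follows from \eqref{energy}.

\begin{thm}\label{thm3}
Let $T^*<\infty$ and $\gamma\in[0,1]$. Assume that for all $(t,x)\in\cQ_\delta(x_0)$ and $r>0$,
\begin{equation}\label{Mg}
\Lambda^{-1}\leq|b(t,x)|\leq\Lambda\quad\hbox{and}\quad\int_{B(x,r)}|u(t)|^2\leq\Lambda r^\gamma.
\end{equation}
Then $x_0$ is regular in each of the following cases:
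\begin{itemize}
\item[(a)] $\gamma<1$, and \eqref{Hs} holds on $\cQ_\delta(x_0)$ with $\alpha>\frac{1-\gamma}2$;
\item[(b)] $\gamma<1$, and \eqref{Hp} holds on $\cQ_\delta(x_0)$ with $\alpha>\frac{1-\gamma}{3-\gamma}$;
\item[(c)] $\gamma=1$, and $b(t,x)$ has a limit as $(t,x)\to(T^*,x_0)$.
\end{itemize}
\end{thm}

After a translation and the scaling \eqref{scaling}, we may assume that $(T^*,x_0)=(0,0)$, that the solution is smooth on $[-2,0[$, and that the hypotheses hold on $[-2,0[\times B_2$. This normalization is in force throughout the proof of Theorem \ref{thm3}. Unless otherwise stated, constants depend only on $\Lambda,E_0,\bar b,\alpha$ and $\gamma$.

We start from the classical remark that for a constant field the induction equation reduces to $b\cdot\nabla u=0$. The flow then depends on two variables only, and its kinetic energy per unit length along $b$ is scaling invariant. Criteria involving one directional derivative of $u$ rest on the same fact \cite{KZ,CW}. They do not apply here, because the direction of $b$ is rough and the induction equation controls $b\cdot\nabla u$ only weakly, with errors involving $u$ itself. We shall instead show that the energy per unit length is almost monotone with respect to the scale. This is done under the following bootstrap assumption.

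\begin{defi}\label{defadm}
We say that $(t_0,y,d,A)$ is admissible if $t_0\in[-1,0[$, $d>0$, $B(y,d)\subset B_1$, $A\geq d^{-\frac12}$, and
\begin{equation}\label{adm}
\int_{B(x,r)}|u(t)|^2\leq A^2r\quad\hbox{for all }t\in[-2,t_0],\ x\in B(y,d),\ r>0.
\end{equation}
\end{defi}

In particular $d\leq1\leq A$. We stress that the constants below do not depend on $(t_0,y,d,A)$.

Fix an even function $\chi\in C_c^\infty(]-2,2[)$, equal to $1$ on $[-1,1]$ and nonincreasing on $\R^+$. Given an admissible quadruple, let $(z_{\rm h},z_3)$ be the coordinates of $x-y$ in an orthonormal basis whose third vector is $b(t_0,y)/|b(t_0,y)|$. We set
\begin{equation}\label{defE}
\Phi_h(x)\eqdefa\frac1h\chi\Bigl(\frac{|z_{\rm h}|}h\Bigr)\chi\Bigl(\frac{z_3}h\Bigr),\qquad \cE_h(t)\eqdefa\int_{\R^3}|u(t)|^2\Phi_h\,dx,
\end{equation}
so that
\begin{equation}\label{compare}
\frac1h\int_{B(y,h)}|u(t)|^2\leq\cE_h(t)\leq\frac1h\int_{B(y,3h)}|u(t)|^2.
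\end{equation}
Weights of fixed mass in one direction also appear in the work of Chae and Wolf \cite{ChW}, where they spread by the one-dimensional heat flow. Here they will be spread by the induction equation.

The first step says that $\cE_h$ can hardly increase during a time short compared with $h^2A^{-2}$.

\begin{prop}\label{prop1}
Let $(t_0,y,d,A)$ be admissible, $0<h\leq d/20$ and $0<\e\leq1$. Set $\tau\eqdefa(\e h/A)^2$ and $I\eqdefa[t_0-2\tau,t_0]$. Then
\begin{equation}\label{diss}
\int_I\int_{B(y,8h)}|\nabla u|^2\,dxdt\lesssim A^2h,
\end{equation}
and for all $t_1\leq t_2$ in $I$,
\begin{equation}\label{short}
\cE_h(t_2)\leq\cE_h(t_1)+C\e A^2.
\end{equation}
\end{prop}

It is proved in Section \ref{s4}, after the preliminaries of Section \ref{s3}. The second step is the main one. On the same short interval, the energy is almost evenly distributed along $b$, so that the scale can be doubled with constant exactly one.

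\begin{prop}\label{prop2}
In the setting of Proposition \ref{prop1}, assume \eqref{Hs} and let
$$m\eqdefa\sup\bigl\{|b(t,x)-b(t_0,x)|\,:\,t\in I,\ x\in B(y,7h)\bigr\}.$$
Then there exists $t_1\in[t_0-2\tau,t_0-\tau]$ such that
\begin{equation}\label{double}
\cE_h(t_1)\leq\cE_{2h}(t_1)+CA^2\Bigl(\e+\e^{-4}\bigl(h^\alpha A^{1-\alpha}+mA\bigr)\Bigr).
\end{equation}
\end{prop}

The proof is given in Section \ref{s5}. For $\gamma=0$, the energy law improves on \eqref{adm} when $h\gg A^{-2}$, while $h^\alpha A^{1-\alpha}$ is small when $h\ll A^{-\frac{1-\alpha}\alpha}$. For large $A$, these two ranges cover all scales when $\alpha>\frac13$. In this way we close the bootstrap in Section \ref{s6} and obtain a Type I bound.

\begin{prop}\label{prop3}
In cases {\rm(a)} and {\rm(b)}, there exists $A$ such that $(t_0,0,\frac12,A)$ is admissible for every $t_0\in[-1,0[$. Moreover, $b(t,x)$ has a limit as $(t,x)\to(0,0)$.
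\end{prop}

The three theorems are deduced in the last section.

\section{Preliminaries}\label{s3}

\subsection{The $\e$-regularity criterion}
We use the following known result on suitable weak solutions of \eqref{MHD}. We apply it only to solutions which are smooth before the top of the cylinder, belong to the energy class and have pressure in $L^{\frac32}$. Such solutions are suitable. Any function of time in $L^{\frac32}$ may be subtracted from the pressure.

\begin{lem}[\cite{MNS}; see also \cite{HX2}]\label{lemeps}
There are absolute constants $\e_*,C_*>0$ such that any suitable weak solution in $Q_r$ with
$$r^{-2}\int_{Q_r}\bigl(|u|^3+|b|^3+|p|^{\frac32}\bigr)dxdt\leq\e_*$$
satisfies $|u|+|b|\leq C_*/r$ on $Q_{r/2}$.
\end{lem}

\subsection{Some technical inequalities}
In this subsection $(t_0,y,d,A)$ is admissible and $t\in[-2,t_0]$ is fixed. The first lemma is a refined Sobolev inequality of the kind used in \cite{SZ}. We prove it by Hedberg's argument \cite{Hed}.

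\begin{lem}\label{lemcubic}
For $0<r\leq d/2$, we have
$$\int_{B(y,r)}|u|^3\lesssim A^2r^{\frac12}\|\nabla u\|_{L^2(B(y,2r))}+A^3.$$
\end{lem}

\begin{proof}
Let $f=\zeta u$, where $\zeta\in C_c^\infty(B(y,2r))$ equals $1$ on $B(y,r)$, $0\leq\zeta\leq1$ and $|\nabla\zeta|\lesssim1/r$. A ball of radius $\sigma$ which meets the support of $f$ lies in a ball of radius $2\sigma$ centered in $B(y,d)$. Hence $\int_{B(x,\sigma)}|f|^2\leq2A^2\sigma$ for all $x$ and $\sigma$. Comparing $f(x)$ with its mean on $B(x,\sigma)$ gives
$$|f(x)|\lesssim\sigma\,\mathcal M(\nabla f)(x)+A/\sigma,$$
where $\mathcal M$ is the maximal function. Optimizing in $\sigma$, we find $|f|^2\lesssim A\,\mathcal M(\nabla f)$, and so $\int|f|^3\lesssim A\|f\|_{L^2}\|\nabla f\|_{L^2}$. It remains to note that $\|f\|_{L^2}\lesssim Ar^{\frac12}$ and $\|\nabla f\|_{L^2}\lesssim\|\nabla u\|_{L^2(B(y,2r))}+Ar^{-\frac12}$.
\end{proof}

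The pressure is $p=(-\Delta)^{-1}\dive\dive S$, with $S\eqdefa u\otimes u-(b-\bar b)\otimes(b-\bar b)$.

\begin{lem}\label{lemp}
For $0<r\leq\frac12$, we can write $p=p^{(1)}+p^{(2)}$ with
\begin{equation}\label{p12}
\int_{\R^3}|p^{(1)}|^{\frac32}\lesssim\int_{B(y,2r)}|u|^3+r^3,\qquad\|\nabla p^{(2)}\|_{L^\infty(B(y,r))}\lesssim A^2r^{-3}.
\end{equation}
Furthermore, for $0<\rho\leq r$,
\begin{equation}\label{prho}
\|\nabla p_\rho\|_{L^1(B(y,r))}\lesssim A^2r/\rho.
\end{equation}
\end{lem}

\begin{proof}
We have $\int_{B(y,\sigma)}|b-\bar b|^2\lesssim\sigma$, by the bound on $b$ if $\sigma\leq1$ and by \eqref{energy} if $\sigma\geq1$. Thus $\int_{B(y,\sigma)}|S|\lesssim A^2\sigma$ for all $\sigma>0$. Summing over dyadic annuli, we get
\begin{equation}\label{tail}
\int_{|x-y|\geq2r}|S(x)|\,|x-y|^{-4}dx\lesssim A^2r^{-3}.
\end{equation}
Let $p^{(1)}\eqdefa(-\Delta)^{-1}\dive\dive({\bf 1}_{B(y,2r)}S)$. Then \eqref{p12} follows from the Calder\'on--Zygmund theorem and \eqref{tail}. Next, $\nabla p_\rho$ is the convolution of $S$ with a kernel bounded by $C(\rho+|x|)^{-4}$, whose integral is $O(1/\rho)$. The part of $S$ in $B(y,2r)$ therefore contributes $O(A^2r/\rho)$ to \eqref{prho}. By \eqref{tail}, the rest contributes $O(A^2)$.
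\end{proof}

\section{Proof of Proposition \ref{prop1}}\label{s4}

Let $r\leq d/4$, and let $\phi\in C_c^\infty(B(y,r))$ be nonnegative with $\phi+r|\nabla\phi|+r^2|\nabla^2\phi|\lesssim1$. The velocity equation gives
\begin{align*}
\frac d{dt}\int|u|^2\phi+2\int|\nabla u|^2\phi={}&\int|u|^2\Delta\phi-2\int(b\otimes b):\nabla(\phi u)\\
&+\int\Bigl(|u|^2+2p^{(1)}+2\bigl(p^{(2)}-p^{(2)}(t,y)\bigr)\Bigr)u\cdot\nabla\phi.
\end{align*}
The first term on the right is $O(A^2/r)$. Since $b$ is bounded and $\|u\|_{L^1(B(y,r))}\lesssim Ar^2$, the second is at most $\int|\nabla u|^2\phi+Cr^3+CAr$. By \eqref{p12}, the third is at most $Cr^{-1}\bigl(\int_{B(y,2r)}|u|^3+A^3\bigr)$. Applying Lemma \ref{lemcubic}, we arrive at
\begin{equation}\label{lei}
\frac d{dt}\int|u|^2\phi+\int|\nabla u|^2\phi\leq CA^3r^{-1}+CA^2r^{-\frac12}\|\nabla u\|_{L^2(B(y,4r))}.
\end{equation}

Let $D(r)\eqdefa\int_I\int_{B(y,r)}|\nabla u|^2$. We take $\phi=1$ on $B(y,r/2)$ and integrate \eqref{lei} over $I$. If $r\geq h$, then $\tau\leq r^2A^{-2}$, whence
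$$D(r/2)\leq CA^2r+CAr^{\frac12}D(4r)^{\frac12}\leq CA^2r+\frac1{16}D(4r).$$
So $G(\sigma)\eqdefa D(\sigma)/\sigma$ satisfies $G(\sigma)\leq CA^2+\frac12G(8\sigma)$ for $h\leq\sigma\leq d/8$. For $\sigma>d/8$, \eqref{energy} gives $G(\sigma)\leq8E_0/d\leq8E_0A^2$. By iteration, $G(\sigma)\lesssim A^2$ for all $\sigma\geq h$. This contains \eqref{diss}.

Finally we use \eqref{lei} with $\phi=h\Phi_h$ and $r=3h$, and obtain
$$\cE_h(t_2)-\cE_h(t_1)\leq CA^3\tau h^{-2}+CA^2h^{-\frac32}\tau^{\frac12}D(12h)^{\frac12}\leq C\e^2A+C\e A^2.$$
This proves \eqref{short}. \qed

\section{Proof of Proposition \ref{prop2}}\label{s5}

In the coordinates of \eqref{defE}, let
$$\Psi(x)\eqdefa\chi\Bigl(\frac{|z_{\rm h}|}{2h}\Bigr)\int_{-\infty}^{z_3/h}\Bigl(\chi(s)-\frac12\chi\bigl(\frac s2\bigr)\Bigr)ds.$$
The integrand has mean zero, so $\Psi\in C_c^\infty(B(y,6h))$. Moreover $|\Psi|+h|\nabla\Psi|\lesssim1$ and
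$$\partial_{z_3}\Psi=\frac1h\chi\Bigl(\frac{|z_{\rm h}|}{2h}\Bigr)\chi\Bigl(\frac{z_3}h\Bigr)-\Phi_{2h}\geq\Phi_h-\Phi_{2h}.$$
Choose a nonnegative $\theta\in C_c^\infty(]t_0-2\tau,t_0-\tau[)$ of integral one, with $\theta+\tau|\theta'|\lesssim1/\tau$. As $|b(t_0,y)|\geq\Lambda^{-1}$, we have
\begin{equation}\label{defK}
\int\theta\,(\cE_h-\cE_{2h})\,dt\leq\Lambda|K|,\qquad K\eqdefa\iint\theta\,|u|^2\,b(t_0,y)\cdot\nabla\Psi\,dxdt.
\end{equation}
It thus suffices to bound $|K|$ by the error term in \eqref{double}.

We mollify at the scale
$$\rho\eqdefa\e\tau^{\frac12}=\e^2h/A\leq h.$$
On $I\times B(y,6h)$ we have $|b_\rho-b(t_0,y)|\lesssim h^\alpha+m$. Also $\|u-u_\rho\|_{L^2(B(y,6h))}\leq\rho\|\nabla u\|_{L^2(B(y,7h))}$, so that \eqref{adm} and \eqref{diss} yield
$$\iint\theta\,\bigl||u|^2-|u_\rho|^2\bigr|\,|\nabla\Psi|\lesssim h^{-1}\cdot Ah^{\frac12}\cdot\rho\,\tau^{-\frac12}Ah^{\frac12}=\e A^2.$$
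Therefore
\begin{equation}\label{KK}
|K-\widetilde K|\lesssim A^2(\e+h^\alpha+m),\qquad\widetilde K\eqdefa\iint\theta\,|u_\rho|^2\,b_\rho\cdot\nabla\Psi\,dxdt.
\end{equation}

We now use the induction equation. Setting $\beta(t)\eqdefa b_\rho(t)-b_\rho(t_0)$, we write it as
\begin{equation}\label{ind}
\pt\beta=b_\rho\cdot\nabla u_\rho+R.
\end{equation}
The remainder is estimated by a standard commutator computation, as in \cite{CET}. Since $u$ and $b$ are divergence free, with $g(x,x')\eqdefa b(x')-b_\rho(x)$ we have
\begin{align*}
R(x)=\int\Bigl(&\bigl(\nabla\varphi_\rho(x-x')\cdot g(x,x')\bigr)u(x')-\bigl(\nabla\varphi_\rho(x-x')\cdot u(x')\bigr)g(x,x')\\
&+\Delta\varphi_\rho(x-x')\,g(x,x')\Bigr)dx'.
\end{align*}
For $x\in B(y,6h)$ and $|x-x'|\leq\rho$, \eqref{Hs} gives $|g(x,x')|\lesssim\rho^\alpha$. By Young's inequality,
\begin{equation}\label{estR}
\|R\|_{L^2(B(y,6h))}\lesssim\rho^{\alpha-1}\bigl(Ah^{\frac12}+h^{\frac32}\rho^{-1}\bigr)\lesssim\e^{-2}\rho^{\alpha-1}Ah^{\frac12}.
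\end{equation}

We integrate by parts in space in $\widetilde K$, insert \eqref{ind}, and integrate by parts in time. This gives
\begin{align*}
\frac12\widetilde K&=-\iint\theta\,\Psi\,u_\rho\cdot(b_\rho\cdot\nabla u_\rho)\\
&=\iint\theta\,\Psi\,u_\rho\cdot R+\iint\theta'\,\Psi\,u_\rho\cdot\beta+\iint\theta\,\Psi\,\pt u_\rho\cdot\beta\eqdefa K_1+K_2+K_3.
\end{align*}
From \eqref{estR} we get
$$|K_1|\lesssim\e^{-2}A^2h\rho^{\alpha-1}\leq\e^{-4}A^2\,h^\alpha A^{1-\alpha}.$$
On the support of $\theta\Psi$ we have $|\beta|\leq m$. As $\|u\|_{L^1(B(y,7h))}\lesssim Ah^2$, it follows that
$$|K_2|\lesssim\tau^{-1}mAh^2=\e^{-2}mA^3.$$
Finally $\pt u_\rho=\Delta u_\rho-\dive(u\otimes u-b\otimes b)_\rho-\nabla p_\rho$, so \eqref{adm} and \eqref{prho} give
$$\|\pt u_\rho\|_{L^1(B(y,6h))}\lesssim\rho^{-2}Ah^2+\rho^{-1}A^2h\lesssim\e^{-4}A^3.$$
Hence $|K_3|\lesssim\e^{-4}mA^3$. Together with \eqref{defK} and \eqref{KK}, these three bounds show that \eqref{double} holds on average against $\theta$. It then holds at some time $t_1$ in the support of $\theta$. \qed

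\section{Proof of Proposition \ref{prop3}}\label{s6}

\noindent{\bf Step 1. Almost monotonicity.}
Let $(t_0,y,d,A)$ be admissible. For $x\in B(y,d)$, $t\in[-2,t_0]$ and $0<\ell\leq1$, the induction equation and the bound on $b$ give
$$|\pt b_\ell(t,x)|\lesssim\ell^{-4}\|u(t)\|_{L^1(B(x,\ell))}+\ell^{-2}\lesssim A\ell^{-2}.$$
With \eqref{Hs}, this yields
\begin{equation}\label{modulus}
|b(t,x)-b(s,x)|\lesssim\ell^\alpha+A\ell^{-2}|t-s|\quad\hbox{for }s,t\in[-2,t_0].
\end{equation}
We define $\e(h)$ and $\tau(h)$ by
$$\e(h)^7\eqdefa\begin{cases}h^\alpha A&\hbox{in case (a)},\\ h^\alpha A^{1-\alpha}&\hbox{in case (b)},\end{cases}\qquad\tau(h)\eqdefa\Bigl(\frac{\e(h)h}A\Bigr)^2.$$
Let $h_0$ satisfy
\begin{equation}\label{h0}
0<h_0\leq d/20\quad\hbox{and}\quad\e(h_0)\leq1.
\end{equation}
For $h\leq h_0$ we apply Propositions \ref{prop1} and \ref{prop2} with $\e=\e(h)$.

In case (b), \eqref{Hp} gives $mA\lesssim(h/A)^\alpha A=\e^7$. In case (a), we use \eqref{modulus} with $\ell=\e^{-2}h$, which is at most $1$ because $\e^2\geq h^{\frac{2\alpha}7}\geq h$. We find $mA\lesssim\e^{-2}h^\alpha A+\e^6\lesssim\e^5$. In both cases $h^\alpha A^{1-\alpha}\leq\e^7$, so the error in \eqref{double} is $O(\e A^2)$.

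For $h\leq2h_0$, let
$$F(h)\eqdefa\max\bigl\{\cE_h(t)\,:\,t_0-\tau(h)\leq t\leq t_0\bigr\}.$$
Since $\tau(2h)\geq4\tau(h)$, the time $t_1$ of Proposition \ref{prop2} lies in $[t_0-\tau(2h),t_0-\tau(h)]$. Thus \eqref{short} and \eqref{double} imply
$$F(h)\leq F(2h)+C\e(h)A^2\quad\hbox{for }h\leq h_0.$$
As $\e(h)$ is a constant multiple of $h^{\frac\alpha7}$, the errors at dyadic scales form a geometric series. Using \eqref{compare} and \eqref{Mg}, we obtain for every $r\leq h_0$
\begin{equation}\label{key}
\frac1r\int_{B(y,r)}|u(t_0)|^2\leq\sup_{h_0\leq h\leq2h_0}F(h)+C_1\e(h_0)A^2\leq3\Lambda h_0^{\gamma-1}+C_1\e(h_0)A^2.
\end{equation}
For $r>h_0$, the left-hand side is at most $\Lambda h_0^{\gamma-1}$ by \eqref{Mg}.

\medbreak\noindent{\bf Step 2. Closing the bootstrap.}
For $T\in[-1,0[$, set
$$N(T)^2\eqdefa\sup\Bigl\{\frac{1-|x|}r\int_{B(x,r)}|u(t)|^2\,:\,t\in[-2,T],\ x\in B_1,\ r>0\Bigr\}.$$
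It is finite, since $u$ is bounded in $L^2\cap L^\infty$ on $[-2,T]$. Suppose that $N\eqdefa N(T)\geq N_0$, where $N_0\geq1$ is a large constant. Let $t_0\in[-1,T]$ and $y\in B_1$, and put
$$d\eqdefa\frac{1-|y|}2,\qquad A\eqdefa Nd^{-\frac12},\qquad h_0\eqdefa\bigl(24\Lambda A^{-2}\bigr)^{\frac1{1-\gamma}}.$$
Since $1-|x|\geq d$ on $B(y,d)$, the quadruple $(t_0,y,d,A)$ is admissible. If $N_0^2\geq480\Lambda$, then $h_0\leq24\Lambda A^{-2}\leq d/20$. Moreover $\e(h_0)^7=CA^{-\kappa}$, where
$$\kappa=\frac{2\alpha}{1-\gamma}-1\ \hbox{ in case (a)},\qquad\kappa=\frac{2\alpha}{1-\gamma}+\alpha-1\ \hbox{ in case (b)}.$$
The assumptions on $\alpha$ say exactly that $\kappa>0$. As $A\geq N_0$, we can fix $N_0$, independently of $T$, $t_0$ and $y$, so that \eqref{h0} holds and $C_1\e(h_0)\leq\frac18$. Since $3\Lambda h_0^{\gamma-1}=A^2/8$, Step 1 gives, for all $r>0$,
$$\frac{1-|y|}r\int_{B(y,r)}|u(t_0)|^2\leq2d\,\frac{A^2}4=\frac{N^2}2.$$
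Hence $N^2\leq\max\{N(-1)^2,N^2/2\}$. We conclude that $N(T)\leq\max\{N_0,N(-1)\}$ for every $T\in[-1,0[$.

The first assertion of the proposition follows, with $A=\sqrt2\max\{N_0,N(-1)\}$. Then \eqref{Hs} and \eqref{modulus} show that $b$ is uniformly continuous on $[-2,0[\times B_{1/2}$, which gives the second. \qed

\section{Conclusion of the proofs of the theorems}

\noindent{\bf Proof of Theorem \ref{thm3}.}
In each of the three cases, there is $A$ such that $(t_0,0,\frac12,A)$ is admissible for all $t_0\in[-1,0[$, and $b$ tends to a vector $b_*\neq0$ at $(0,0)$. From now on constants may depend on $A$. We finish by a compactness argument in the spirit of \cite{KRZ}.

Let $r\leq1/40$. Any compact subinterval of $]-r^2,0[$ is covered by $O(A^2)$ intervals to which \eqref{diss} applies with $h=r$ and $\e=1$. With Lemma \ref{lemcubic}, this gives
\begin{equation}\label{typeI}
\sup_{-r^2<t<0}\frac1r\int_{B_r}|u|^2+\frac1r\int_{-r^2}^0\int_{B_{8r}}|\nabla u|^2+\frac1{r^2}\int_{-r^2}^0\int_{B_{2r}}|u|^3\lesssim1.
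\end{equation}

Assume that the origin is singular. We decompose the pressure by Lemma \ref{lemp} with radius $r/2$. For $0<\lambda\leq\frac12$, Lemma \ref{lemeps} and \eqref{p12} imply
\begin{align*}
\e_*&\leq(\lambda r)^{-2}\int_{Q_{\lambda r}}\bigl(|u|^3+|b|^3+|p-p^{(2)}(t,0)|^{\frac32}\bigr)\\
&\leq C\lambda^{-2}\Bigl(r^{-2}\int_{Q_r}|u|^3+r^3\Bigr)+C\lambda^{\frac92}.
\end{align*}
Fixing $\lambda$ small, we find $c_0>0$ such that
\begin{equation}\label{lower}
r^{-2}\int_{Q_r}|u|^3\geq c_0\quad\hbox{for all small }r.
\end{equation}

Let $r_k\to0$, and set $v_k(t,x)\eqdefa r_ku(r_k^2t,r_kx)$ and $a_k(t,x)\eqdefa b(r_k^2t,r_kx)$. Then $a_k\to b_*$ uniformly on $Q_1$, and
\begin{gather*}
\pt v_k+\dive(v_k\otimes v_k-r_k^2a_k\otimes a_k)+\nabla\pi_k=\Delta v_k,\\
\pt a_k-\Delta a_k=\sum_{j=1}^3\partial_j\bigl(a_k^jv_k-v_k^ja_k\bigr).
\end{gather*}
By \eqref{typeI}, $v_k$ is bounded in $L^\infty_t(L^2)\cap L^2_t(H^1)$ on $Q_1$, hence in $L^{\frac{10}3}(Q_1)$. By \eqref{p12} and \eqref{typeI}, the pressures $\pi_k$ can be chosen bounded in $L^{\frac32}(Q_1)$. So $\pt v_k$ is bounded in $L^{\frac32}_t(W^{-1,\frac32}(B_1))$. By the Aubin--Lions lemma, a subsequence of $v_k$ converges in $L^3(Q_1)$ to some divergence free $v\in L^\infty_t(L^2)\cap L^2_t(H^1)$.

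Passing to the limit in the second equation, we get $b_*\cdot\nabla v=0$. If the third axis is taken along $b_*$, then $v=w(t,x_{\rm h})$. Write $Q^{\rm h}_\lambda\eqdefa]-\lambda^2,0[\times\{|x_{\rm h}|<\lambda\}$. By the two-dimensional Ladyzhenskaya inequality, $w\in L^4(Q^{\rm h}_{1/2})$. For $\lambda\leq\frac12$, \eqref{lower} and H\"older's inequality now give
$$c_0\leq\lambda^{-2}\int_{Q_\lambda}|v|^3\leq2\lambda^{-1}\int_{Q^{\rm h}_\lambda}|w|^3\lesssim\|w\|^3_{L^4(Q^{\rm h}_\lambda)}.$$
The right-hand side tends to $0$ with $\lambda$. This contradiction proves the theorem. \qed

\medbreak\noindent{\bf Proof of Theorem \ref{thm1}.}
The first assertion is Theorem \ref{thm3} with $\gamma=0$. It implies \eqref{blowup} at every singular point, so we only have to check that one exists.

By \eqref{energy}, $u$ and $b-\bar b$ belong to $L^3(]0,T^*[\times\R^3)$, and $p$ belongs to $L^{\frac32}(]0,T^*[\times\R^3)$. Fix $r<\sqrt{T^*}$ with $r|\bar b|$ small enough. Then Lemma \ref{lemeps} applies on $\cQ_r(x)$ for all large $|x|$, and $(u,b)$ is bounded near $T^*$ outside a fixed ball. If all points were regular, compactness would make $(u,b)$ bounded near $T^*$ on the whole of $\R^3$. This contradicts the maximality of $T^*$. \qed

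\medbreak\noindent{\bf Proof of Theorem \ref{thm2}.}
The field $b$ is Lipschitz in $(t,x)$. By interpolation, $\nabla b$ is uniformly continuous on a smaller cylinder. In particular both extend to $t=T^*$. If $b(T^*,x_0)\neq0$, then $x_0$ is regular by Theorem \ref{thm1}. So we assume that $b(T^*,x_0)=0$ and that $M\eqdefa(\partial_jb^i(T^*,x_0))_{i,j}$ is invertible, and we show that $x_0$ is regular.

The matrix $M$ is real and traceless. If it had an eigenvalue $i\omega$ with $\omega\in\R\setminus\{0\}$, its other eigenvalues would be $-i\omega$ and $0$. Hence $M$ has no eigenvalue on the imaginary axis. Let $P_\pm$ be its spectral projections for $\pm{\rm Re}\,\lambda>0$, so that $P_++P_-={\rm Id}$. Consider the Lyapunov forms
$$q_\pm(\xi)\eqdefa\int_0^\infty|e^{\mp sM}P_\pm\xi|^2ds,\qquad\xi\in\R^3.$$
With constants depending only on $M$, they satisfy
\begin{equation}\label{lyap}
|P_\pm\xi|^2\lesssim q_\pm(\xi)\lesssim|P_\pm\xi|^2,\qquad|\nabla q_\pm(\xi)|\lesssim|P_\pm\xi|,\qquad\nabla q_\pm(\xi)\cdot M\xi=\pm|P_\pm\xi|^2.
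\end{equation}

Given $\eta>0$, we choose a small closed ball $\mathcal B$ centered at $x_0$ and a time $T_1<T^*$ such that $|\nabla b-M|\leq\eta$ on $[T_1,T^*[\times\mathcal B$ and $b(T^*)$ does not vanish on $\partial\mathcal B$. By Theorem \ref{thm1}, every point of $\partial\mathcal B$ is regular. Hence $u$ is bounded on $[T_1,T^*[\times\partial\mathcal B$.

The induction equation reads
$$b\cdot\nabla u=Mu+(\nabla b-M)u+f,$$
where $f\eqdefa\pt b-\Delta b$ is bounded. Fix $t\in[T_1,T^*[$. If $q_\pm(u(t))$ attains its maximum over $\mathcal B$ at an interior point, then $\nabla q_\pm(u)\cdot(b\cdot\nabla u)=0$ there, and \eqref{lyap} gives $|P_\pm u|\lesssim\eta|u|+|f|$ at that point. Whether or not the two maxima are interior, we infer that
$$\max_{\mathcal B}|u(t)|\leq C_M\Bigl(\eta\max_{\mathcal B}|u(t)|+\max_{\mathcal B}|f(t)|+\max_{\partial\mathcal B}|u(t)|\Bigr),$$
with $C_M$ depending only on $M$. Taking $\eta=1/(2C_M)$, we conclude that $u$ is bounded on $[T_1,T^*[\times\mathcal B$. Thus $x_0$ is regular. \qed

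\end{document}
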